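\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Wishart processes of infinite rank}
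\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wishart processes on $n\times n$ matrices exist for small integer values of the drift parameter $\alpha$ and for all real $\alpha\geq n-1$. Cox, Cuchiero and Khedher showed that, for non-degenerate parameters, only the first family survives among the trace class operators on a Hilbert space, where it has finite rank. We show that the second family also has an infinite-dimensional counterpart. It consists of unbounded positive operators with trace class resolvent, and $\alpha$ is replaced by a real index $\nu$, the limit of $\alpha-n$. We determine for which indices and initial values these processes exist, prove uniqueness in law, and show that they are exactly the non-trivial norm resolvent limits of matrix Wishart processes. For $\nu\geq1$ the inverse is a continuous trace class covariance process of infinite rank, whose drift may contain the generator of any $C_0$-semigroup. We describe its transition law explicitly.
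\end{abstract}
\maketitle

\section{Introduction}

This article constructs Wishart processes of infinite rank and determines when they exist. A Wishart process on an $n$-dimensional Euclidean space $E$ is a solution, in the cone $S^+(E)$ of positive semidefinite operators, of
\begin{equation}\label{eq:wishart}
dZ_t=(\alpha Q+Z_tA+A^*Z_t)\,dt+\sqrt{Z_t}\,dW_t\sqrt Q+\sqrt Q\,dW_t^*\sqrt{Z_t},\quad Z_0=z_0 .
\end{equation}
Here $\alpha\in\R$, $A\in L(E)$, $Q\in S^+(E)$, and $W$ is a matrix Brownian motion. These processes go back to Bru \cite{Bru} and are the basic affine diffusions on $S^+(E)$ \cite{CFMT}. For invertible $Q$, a solution exists if and only if
\begin{equation}\label{eq:gindikin}
\alpha\geq n-1,\qquad\text{or}\qquad \alpha\in\{0,\dots,n-2\}\ \text{ and }\ \rank z_0\leq\alpha,
\end{equation}
see \cite{GMM,LM}.

Stochastic covariance models for forward curves, and limits of large random matrices, both lead one to replace $E$ by an infinite-dimensional Hilbert space $H$. Cox, Cuchiero and Khedher \cite{CCK} studied \eqref{eq:wishart} in the cone of positive trace class operators. For $Q$ injective and of trace class and $A$ bounded, they proved that a solution exists precisely when $\alpha$ is an integer and $\rank z_0\leq\alpha$. Its rank then never exceeds $\alpha$. The affine processes of infinite rank in \cite{CKK}, on the other hand, have no diffusion part. Thus the half-line in \eqref{eq:gindikin}, which carries all Wishart processes of full rank, seems to be lost as $n\to\infty$.

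We recover it in a different state space. Put $R=(1+Z)^{-1}$ and $\nu=\alpha-n$. After $W$ is replaced by $-W$, It\^o's formula gives
\begin{equation}\label{eq:resolvent}
dR_t=b(R_t)\,dt+\sqrt{R_t-R_t^2}\,dW_t\sqrt Q\,R_t+R_t\sqrt Q\,dW_t^*\sqrt{R_t-R_t^2},
\end{equation}
where
\begin{align*}
b(r)&=-(\nu+\tr r)\,rQr+\tr(Qr)(r-r^2)\\
&\quad+(1-r)(rQ-A)r+r(Qr-A^*)(1-r).
\end{align*}
The dimension no longer appears. With $W$ an $L_2(H)$-cylindrical Brownian motion, \eqref{eq:resolvent} makes sense on the set $\cR$ of trace class operators $r$ on $H$ with $0\leq r\leq 1$. We call $Z=R^{-1}-1$ a \emph{Wishart process of index $\nu$}. If $\dim H=\infty$, then $Z$ is unbounded and of infinite rank, and formally $\alpha=\infty+\nu$. Our main result is the following (see Theorems~\ref{thm:existence} and~\ref{thm:necessity} and Corollaries~\ref{cor:kernel} and~\ref{cor:unique}).

\begin{theorem}\label{thm:intro}
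Let $A$ be bounded, let $Q\geq0$ be bounded and injective, and let $z_0\geq0$ be a self-adjoint operator on $H$ with trace class resolvent. Equation \eqref{eq:resolvent} has a weak solution with trace norm continuous paths in $\cR$ and $R_0=(1+z_0)^{-1}$ if and only if
\begin{equation*}
\nu\geq-1,\qquad\text{or}\qquad \nu\in\{-2,-3,\dots\}\ \text{ and }\ \dim\ker z_0\geq-\nu .
\end{equation*}
The solution is unique in law. Almost surely, for all $t\geq 0$, $R_t=(1+Z_t)^{-1}$ for a densely defined self-adjoint operator $Z_t\geq0$.
\end{theorem}

No trace condition is imposed on $Q$, so the case $A=0$, $Q=1$ is included. Injectivity of $Q$ is needed only for the necessity. We also prove the following.
\begin{enumerate}
\item\label{it:limits} \emph{There are no other norm resolvent limits.} Consider Wishart processes on $n$-dimensional subspaces of $H$, with resolvents $R^n$ extended by zero. Suppose that $A_n\to A$ strongly, $Q_n\to Q$ weakly, and $R_0^n\to r_0$ in operator norm, with $Qr_0\neq0$. Then the processes $R^n$ converge in law with respect to the operator norm if and only if $\alpha_n-n$ has a finite limit and $R_0^n\to r_0$ in trace norm. In that case they converge in trace norm to the solution of \eqref{eq:resolvent}, see Theorem~\ref{thm:limits}.
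\item\label{it:cov} \emph{The inverse is a covariance process of infinite rank.} With $G=-A$, the equation for $X=Z^{-1}$ is
\begin{equation}\label{eq:cov}
\begin{aligned}
dX_t&=\big(GX_t+X_tG^*+\tr(QX_t)X_t+(2-\nu)X_tQX_t\big)\,dt\\
&\quad+\sqrt{X_t}\,dW_t\sqrt Q\,X_t+X_t\sqrt Q\,dW_t^*\sqrt{X_t}.
\end{aligned}
\end{equation}
For $\nu\geq1$ it is globally well posed for every positive trace class initial value, every bounded $Q\geq0$, and every generator $G$ of a $C_0$-semigroup. The bound $\nu\geq1$ is sharp, see Theorem~\ref{thm:cov}. For $H=\R$ this is the $3/2$ model \cite{AhnGao}.
\item\label{it:explicit} \emph{The law of $X$ is explicit.} It is obtained by composing rank-one updates, each of which uses one Gaussian vector and one non-central $\chi^2$ variable. There is also a formula for discounted Laplace transforms. See Theorems~\ref{thm:sampling} and~\ref{thm:transform}.
\end{enumerate}
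There is no conflict with \cite{CCK}, where \eqref{eq:wishart} is tested against fixed vectors. The form domain of $Z_t$ is random, and a fixed vector need not belong to it, see Remark~\ref{rem:domain}.

The regime $\alpha=n+O(1)$ is the hard edge of random matrix theory, and the closest earlier limit theorems concern eigenvalues. Katori and Tanemura \cite{KT} used determinantal formulas to construct the infinite eigenvalue dynamics of complex Wishart processes with $A=0$, $Q=1$, for a class of initial spectra. Infinite particle limits of related matrix diffusions are studied in \cite{AL,AM,BK}. For general $A$ and $Q$ the eigenvalues are not Markov, and to our knowledge the operator-valued limit is new even for $A=0$, $Q=1$. A static precursor is Dawid's observation \cite{Dawid} that central inverse Wishart laws with fixed $\alpha-n$ are consistent as $n$ varies. Applying It\^o's formula to a resolvent is a familiar device for Dyson Brownian motion, see e.g.\ \cite{BP}.

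The obstacle to existence is that the drift of $\tr R$ grows quadratically, so that a direct estimate is only local in time. We use instead all resolvents $(\lambda+Z)^{-1}$, $\lambda\geq1$. For large $\lambda$ the trace starts small, and it reaches $1$ before a given time with probability at most $\e^{-\lambda}$.

For uniqueness, neither Lipschitz coefficients nor an affine transform are available. We show that the finite-dimensional Schur complements of $Z$ are Wishart processes with random coefficients. We compare them with ordinary Wishart processes, using the fact, observed by Ahdida and Alfonsi \cite{AA}, that Wishart generators with different $Q$ commute. This avoids any gradient estimate for the semigroup. The rank-one updates in \eqref{it:explicit} are their splitting, written in coordinates that survive the limit.

The necessity in Theorem~\ref{thm:intro} combines It\^o's formula for minors, in the spirit of \cite{CCK,CFMT,GMM}, with a change of measure that drives a single eigenvalue to zero.

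\subsection{Outlook and open problems}
The finite-rank processes of \cite{CCK} have non-compact resolvents, so they are not among the limits in \eqref{it:limits}. A weaker topology would accommodate both families.

\begin{openproblem}
Classify the limits of matrix Wishart processes in the strong resolvent sense.
\end{openproblem}

The process \eqref{eq:cov} is not affine, and we do not study its long-time behaviour. For modelling one would like to add a constant drift.

\begin{openproblem}
When does \eqref{eq:cov}, with an additional positive trace class drift, have an invariant law of infinite rank?
\end{openproblem}

\subsection{Structure of the article}
Section~\ref{sec:existence} contains the a priori estimates and the existence proof. Section~\ref{sec:laplace} identifies the Laplace transform and deduces uniqueness. Section~\ref{sec:char} characterises the admissible parameters and the limits of matrix processes. Section~\ref{sec:cov} treats \eqref{eq:cov}.

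\subsection{Notation}
Throughout, $H$ is a separable real Hilbert space, possibly of finite dimension. We write $L(H)$ for the bounded operators and $L_p(H)$ for the Schatten classes, with norms $\|\cdot\|$ and $\|\cdot\|_p$. The self-adjoint bounded, compact and Schatten class operators are denoted by $S(H)$, $S_c(H)$ and $S_p(H)$, and a superscript $+$ indicates the positive cone. Scalars are identified with multiples of the identity, and $gh^*=\langle h,\cdot\rangle g$ for $g,h\in H$. We let $P_k$ be the projection onto the first $k$ vectors of an orthonormal basis, and $P^\perp=1-P$. If $\dim H<\infty$, then ``$k\to\infty$'' means $k=\dim H$ for these projections. For $r\in S_1^+(H)$ and an orthogonal projection $P$, H\"older's inequality gives
\begin{equation}\label{eq:tail}
\|r-PrP\|_1\leq 2\big(\tr r\,\tr(P^\perp r)\big)^{1/2}.
\end{equation}

The set $\cR=\{r\in S_1^+(H):r\leq1\}$ carries the trace norm. We put $d(r)=\dim\ker(1-r)$, which is finite and upper semicontinuous on $\cR$, and
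\[
\cR_\nu=\begin{cases}\cR,&\nu\geq-1,\\ \{r\in\cR:d(r)\geq-\nu\},&\nu\in\{-2,-3,\dots\},\\ \emptyset,&\text{otherwise.}\end{cases}
\]
The set $\{(\nu,r):r\in\cR_\nu\}$ is closed. Initial values are deterministic. The \emph{drift} and the \emph{variance rate} of an It\^o process are the time derivatives of its finite variation part and of its quadratic variation.

We use the following finite-dimensional facts, see \cite{Bru,CFMT} and \cite[Theorem~1, Proposition~4]{AA}. Under \eqref{eq:gindikin}, equation \eqref{eq:wishart} has a weak solution for all $A\in L(E)$ and $Q\in S^+(E)$, and $(\alpha,Z_t)$ again satisfies \eqref{eq:gindikin}. For $A=0$, $Q=\Theta$ and $z_0=z$, let $K_\Theta(z,\cdot)$ be the law of $Z_1$. It has mean $z+\alpha\Theta$, and for $e_u(z)=\e^{-\tr(uz)}$, $u\in S^+(E)$,
\begin{equation}\label{eq:K}
K_\Theta e_u(z)=\det(1+2\Theta u)^{-\alpha/2}\exp\big(-\tr(zu(1+2\Theta u)^{-1})\big).
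\end{equation}

\section{Existence of Wishart processes of infinite rank}\label{sec:existence}

It is convenient to treat all resolvents $(Z+\Lambda)^{-1}$ together. For $\Lambda\in S^+(H)$ and $r\in S_1^+(H)$ put $U=rQr$, $V=r-r\Lambda r$, and
\begin{equation}\label{eq:b}
\begin{aligned}
b_\Lambda(r)&=-(\nu+\tr(\Lambda r))U+\tr(Qr)V+VQr+rQV\\
&\quad-(1-r\Lambda)Ar-rA^*(1-\Lambda r).
\end{aligned}
\end{equation}
A \emph{solution of $\cE(\Lambda)$} is a continuous adapted $S_1^+(H)$-valued process $R$ with $V\geq0$ such that, with $M=R-R_0-\int_0^\cdot b_\Lambda(R_s)\,ds$,
\begin{equation}\label{eq:mp}
\tr(BM)\text{ is a local martingale with variance rate }4\tr(BVBU)
\end{equation}
for every $B\in S(H)$ of finite rank. We work in two settings. Either $A\in L(H)$ and $Q\in S^+(H)$ are constant, or $A=0$ and $Q=Q(t)$ is locally bounded and piecewise weakly continuous.

By stopping and dominated convergence, \eqref{eq:mp} extends to all $B\in S(H)$, and $M$ is a local martingale in the Hilbert space $S_2(H)$. By the representation theorem \cite[Theorem~8.2]{DPZ}, on an extension of the probability space,
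\[
dM=\sqrt V\,dW\sqrt Q\,R+R\sqrt Q\,dW^*\sqrt V .
\]
Thus the solutions of $\cE(1)$ are the weak solutions of \eqref{eq:resolvent}, and $\cE(0)$ is \eqref{eq:cov} with $G=-A$. For $B\in S(H)$ we have the It\^o rule
\begin{equation}\label{eq:ito}
dR\,B\,dR=\big(\tr(VB)U+\tr(UB)V+VBU+UBV\big)\,dt .
\end{equation}

The same rule holds for \eqref{eq:wishart}, with $(V,U)=(Z,Q)$. For $R=(1+Z)^{-1}$, insert it into $dR=-R\,dZ\,R+R\,dZ\,R\,dZ\,R$ and use $RZ=1-R$ and $\tr(ZR)=n-\tr R$. This shows that $R$ solves $\cE(1)$ with $\nu=\alpha-n$. If $E\subset H$, extending $R$, $A$ and $Q$ by zero gives a solution on $H$.

\begin{theorem}\label{thm:existence}
For every $r_0\in\cR_\nu$ there is a solution of $\cE(1)$ with $R_0=r_0$.
\end{theorem}

The proof is given in Subsection~\ref{ssec:proof-existence}.

\subsection{Changes of coordinates}

\begin{lemma}\label{lem:chart}
Let $R$ solve $\cE(\Lambda)$, and let $D$ be adapted with $C^1$ paths in $S(H)$ and $\Lambda':=\Lambda+D\geq0$. As long as $L=(1+RD)^{-1}$ exists, $R'=LR$ solves $\cE(\Lambda')$ with the additional drift $-R'\dot DR'$. Its martingale part is $\int L\,dM\,L^*$.
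\end{lemma}

\begin{proof}
We have $L=1-R'D$ and $R'=RL^*$. Hence, with $U',V'$ formed from $R',\Lambda'$,
\begin{equation}\label{eq:ident}
LUL^*=U',\qquad LVL^*=V',\qquad L(1-R\Lambda)=1-R'\Lambda'.
\end{equation}
In particular $R'\geq V'\geq0$. The operator $B=DL$ is self-adjoint, and $1-BR=L^*$ and $R-RBR=R'$. It\^o's formula in $S_2(H)$ gives
\[
dR'=L(dR-dR\,B\,dR)L^*-R'\dot DR'\,dt .
\]
We subtract \eqref{eq:ito} from \eqref{eq:b} and use
\begin{align*}
\tr(\Lambda R)+\tr(VB)&=\tr(BR)+\tr(\Lambda(R-RBR))=\tr(\Lambda'R'),\\
\tr(QR)-\tr(UB)&=\tr(QR'),\\
VQR-VBU&=VL^*QR .
\end{align*}
By \eqref{eq:ident}, conjugation with $L$ turns the result into $b_{\Lambda'}(R')$, and the martingale part satisfies \eqref{eq:mp} with $U',V'$.
\end{proof}

For $0\leq r\leq1$ and $\Lambda\geq0$ we write, whenever the inverse exists,
\[
r^{[\Lambda]}=(1+r(\Lambda-1))^{-1}r=\sqrt r\,\big(1-r+\sqrt r\Lambda\sqrt r\big)^{-1}\sqrt r .
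\]
This equals $(z+\Lambda)^{-1}$ if $r=(1+z)^{-1}$. It is defined whenever $\Lambda$ is invertible, and for all $\Lambda$ if $r\in\cR$ and $d(r)=0$. For invertible $g\in L(H)$ put $\Phi_g(r)=g\,r^{[g^*g]}g^*$.

\begin{lemma}\label{lem:removeA}
\begin{enumerate}
\item $\Phi_g$ is a bijection of $\cR$ with inverse $\Phi_{g^{-1}}$. It preserves $d$ and injectivity.
\item Let $0\leq r_n\leq1$ be compact and converge to $r$ in operator norm or in trace norm. If $g_n\to g$ strongly and $\sup_n\|g_n^{-1}\|<\infty$, then $\Phi_{g_n}(r_n)\to\Phi_g(r)$ in the same norm.
\item $R$ solves $\cE(1)$ with constant coefficients $(A,Q)$ if and only if $\Phi_{\e^{tA}}(R_t)$ solves $\cE(1)$ with coefficients $(0,\e^{-tA^*}Q\e^{-tA})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For bounded $z\geq0$ we have $\Phi_g((1+z)^{-1})=(1+(g^*)^{-1}zg^{-1})^{-1}$. By norm continuity, $\Phi_g$ and $\Phi_{g^{-1}}$ are mutually inverse maps of $\{0\leq r\leq1\}$. The rest follows from $\Phi_g(r)=gLrg^*$ and $1-\Phi_g(r)=gL(1-r)g^{-1}$, see \eqref{eq:ident}.

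(2) The operators $g_n\sqrt{r_n}$ converge to $g\sqrt r$ in operator norm, respectively in $L_2(H)$. The inverses in the definition of $\Phi_{g_n}(r_n)$ are uniformly bounded and therefore converge in operator norm.

(3) Let $g=\e^{tA'}$ with $A'\in L(H)$, and apply Lemma~\ref{lem:chart} with $\Lambda'=g^*g$. The terms of the drift of $gR'g^*$ that contain $A$ or $A'$ add up to $-g(1-R'\Lambda')(A-A')R'g^*$ plus its adjoint. Hence $gR'g^*$ solves $\cE(1)$ with coefficients $g(A-A')g^{-1}$ and $(g^*)^{-1}Qg^{-1}$. Take $A'=A$ for one implication, and start from the transformed equation with $A'=-A$ for the other.
\end{proof}

\subsection{A priori estimates}
In this subsection $A=0$, $R$ is any solution of $\cE(1)$ with $R_0=r_0$, $|\nu|\leq\bar\nu$, and $\|Q(t)\|\leq q$ on $[0,T]$. For $\lambda\geq1$ and $r\in\cR$ we have
\[
r/\lambda\leq r^{[\lambda]}\leq r,\qquad r^{[\lambda]}\leq1/\lambda .
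\]
By Dini's theorem, $\tr r^{[\lambda]}\downarrow0$ as $\lambda\to\infty$ and $\tr(P_k^\perp r)\downarrow0$ as $k\to\infty$, uniformly on compact subsets of $\cR$.

If $\Lambda=\lambda$ and $0\leq r\leq1/\lambda$, then $0\leq V\leq r$ and $0\leq U\leq qr/\lambda$. Moreover $|\langle VQrh,h\rangle|\leq q\|rh\|^2\leq q\langle rh,h\rangle/\lambda$. Therefore
\begin{equation}\label{eq:order}
\pm b_\lambda(r)\leq q\Big(\tr r+\frac{|\nu|+2}{\lambda}\Big)r .
\end{equation}

\begin{lemma}\label{lem:exp}
For $\lambda\geq1$, $B\in S^+(H)$ and $t\leq T$,
\[
\tr(BR_t^{[\lambda]})=\tr(Br_0^{[\lambda]})\exp\Big(\int_0^t\beta_s\,ds+N_t-\tfrac12\langle N\rangle_t\Big),
\]
where $|\beta|\leq q(\tr R^{[\lambda]}+\bar\nu+2)$ and $N$ is a continuous martingale with $N_0=0$ and variance rate at most $4q/\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chart}, $R^{[\lambda]}$ solves $\cE(\lambda)$. Put $y=\tr(BR^{[\lambda]})$. Its variance rate is $4\tr(BVBU)\leq4\tr(BV)\tr(BU)\leq4qy^2/\lambda$. With \eqref{eq:order} this shows that $dy=y(\beta\,dt+dN)$ for $\beta$ and $N$ as stated. Solving this linear equation gives the claim.
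\end{proof}

The next estimate is global in time and independent of the dimension.

\begin{lemma}\label{lem:moment}
There are $\eps\in(0,1)$ and $C<\infty$, depending only on $(T,q,\bar\nu)$, with the following property. If $\ell\in\N$ satisfies $\tr r_0^{[\ell]}\leq\eps$, then
\[
\Big\|\sup_{t\leq T}\tr(BR_t)\Big\|_{L^2(\P)}\leq C\ell\,\tr(Br_0)\qquad\text{for all }B\in S^+(H).
\]
\end{lemma}

\begin{proof}
For integers $\lambda\geq\ell$ let $\tau_\lambda=\inf\{t:\tr R_t^{[\lambda]}\geq1\}$. Before $\tau_\lambda\wedge T$ we have $|\beta|\leq q(\bar\nu+3)$ in Lemma~\ref{lem:exp}. Take $B=1$ in that lemma. On $\{\tau_\lambda\leq T\}$ the martingale $N$ reaches the level $a=\log(1/\eps)-q(\bar\nu+3)T$. For $\eps$ small enough, the exponential martingale inequality gives
\[
\P(\tau_\lambda\leq T)\leq\exp\big(-a^2\lambda/(8qT)\big)\leq\e^{-\lambda}.
\]

Let $\lambda_*$ be the least integer $\lambda\geq\ell$ with $\tau_\lambda>T$, and let $B$ be arbitrary. On $\{\lambda_*=\lambda\}$, Lemma~\ref{lem:exp} gives
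\[
\sup_{t\leq T}\tr(BR_t)\leq\lambda\sup_{t\leq T}\tr(BR_t^{[\lambda]})\leq C\lambda\tr(Br_0)\sup_{t\leq T}\e^{N_t}.
\]
The last factor is bounded in $L^4(\P)$, uniformly in $\lambda$ and $B$. By H\"older's inequality, the norm to be estimated is at most $C\tr(Br_0)\big(\ell+\sum_{\lambda>\ell}\lambda\e^{-(\lambda-1)/4}\big)$.
\end{proof}

\begin{corollary}\label{cor:kernel}
If $A=0$, then almost surely $\ker R_t=\ker r_0$ for all $t$. For arbitrary $A\in L(H)$, if $r_0$ is injective, then almost surely $R_t$ is injective for all $t$.
\end{corollary}

\begin{proof}
Let $A=0$. Lemma~\ref{lem:exp}, with $B$ the projection onto $\ker r_0$, gives $\ker r_0\subset\ker R_t$. Now let $h\perp\ker r_0$ be a unit vector, and put $\varphi^\lambda=1-\lambda\langle R^{[\lambda]}h,h\rangle\in[0,1]$. Then $\varphi_0^\lambda\to0$ as $\lambda\to\infty$, and $\varphi_t^\lambda$ dominates the squared norm of the projection of $h$ onto $\ker R_t$. By \eqref{eq:order} and optional stopping, for $\delta>0$,
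\[
\delta\,\P\Big(\sup_{t\leq T}\varphi_t^\lambda\geq\delta\Big)\leq\varphi_0^\lambda+q\,\E\int_0^T\Big(\tr R_t^{[\lambda]}+\frac{\bar\nu+2}\lambda\Big)dt .
\]
The right-hand side tends to $0$ by Lemma~\ref{lem:moment} and dominated convergence. Hence almost surely $h\perp\ker R_t$ for all $t$. Let $h$ run through a basis of $(\ker r_0)^\perp$. The second assertion follows from Lemma~\ref{lem:removeA}.
\end{proof}

When $A=0$ we may therefore assume that $r_0$ is injective: replace $H$ by $(\ker r_0)^\perp$ and $Q$ by its compression to this subspace.

\subsection{Proof of Theorem~\ref{thm:existence}}\label{ssec:proof-existence}

\begin{proposition}\label{prop:tight}
Let $R^n$ solve $\cE(1)$ with index $\nu_n$, coefficients $(0,Q_n(t))$ and initial value $r_n$. Assume that $\nu_n\to\nu$, that $r_n\to r_0$ in $\cR$, that the $Q_n$ are locally uniformly bounded, and that $Q_n(t)\to Q(t)$ weakly for almost all $t$. Then $(R^n)$ is tight in $C([0,\infty),\cR)$, and every limit point solves $\cE(1)$ with the limiting data.
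\end{proposition}

\begin{proof}
Fix $T$. As $(r_n)$ is relatively compact, Lemma~\ref{lem:moment} applies with the same $\ell$ for all $n$. Thus $\sup_{t\leq T}\tr R_t^n$ is bounded in $L^2(\P)$, and $\sup_{t\leq T}\tr(P_k^\perp R_t^n)\to0$ in $L^2(\P)$ as $k\to\infty$, uniformly in $n$. By \eqref{eq:tail} it suffices to prove that $P_kR^nP_k$ is tight for each $k$. This holds because its drift is controlled by \eqref{eq:order}, and the variance rate in \eqref{eq:mp} is at most $4q\|B\|_2^2$.

If $x_n\to x$ in $\cR$ and $Q_n(t)\to Q(t)$ weakly, then $\tr(Bb_1(x_n))$ and $\tr(BVBU)$, formed with the $n$-th data, converge to their limiting counterparts. For $B$ of finite rank, the martingales $\tr(BM^n)$ are bounded in every $L^p(\P)$ on $[0,T]$. Hence \eqref{eq:mp} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Lemma~\ref{lem:removeA} we may assume that $A=0$, and then that $r_0$ is injective. Choose a basis of eigenvectors of $r_0$ with decreasing eigenvalues. Let $E=P_nH$ and $z=(r_0|_E)^{-1}-1$. For large $n$ we have $\rank z=n-d(r_0)$, so $\alpha=n+\nu$ and $z$ satisfy \eqref{eq:gindikin}. Concatenating matrix Wishart processes, we obtain a solution of $\cE(1)$ with initial value $P_nr_0$ and $Q_n(t)=P_nQ(\lfloor nt\rfloor/n)P_n$. (If $\dim H<\infty$, take $E=H$ and refine only the time step.) Proposition~\ref{prop:tight} completes the proof.
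\end{proof}

\section{Laplace transforms and uniqueness in law}\label{sec:laplace}

In this section we express the Laplace transform of an arbitrary solution as a limit of finite-dimensional Wishart integrals.

\subsection{Schur complements}
Let $P$ be the orthogonal projection onto a subspace $E$ of dimension $n<\infty$. Let $r\in\cR$ be injective and such that
\[
\hat r=r^{[P]}=\sqrt r\,\big(1-\sqrt rP^\perp\sqrt r\big)^{-1}\sqrt r
\]
exists. This is the case if $\delta=\tr(P^\perp r)\leq\frac12$, and then
\begin{equation}\label{eq:hat}
r\leq\hat r\leq(1-\delta)^{-1}r\leq2r .
\end{equation}
In any case $\hat r\geq r$, so $\rho=P\hat r|_E$ is invertible. We define
\[
S=\rho^{-1}-1\in S(E),\qquad J=\hat r\rho^{-1}\in L(E,H),\qquad \Sigma=\hat r-J\rho J^* .
\]
Then $PJ=1$, $\Sigma\geq0$ and $P\Sigma=0$. The matrix $S$ is the Schur complement, or shorted operator \cite{AT}, of $r^{-1}-1$ on $E$. By \eqref{eq:ident}, $\rho-\rho^2=P\hat VP\geq0$, so $S\geq0$. Also $1-\hat rP=L(1-r)$, whence
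\begin{equation}\label{eq:corank}
\dim\ker S=\dim\ker(1-\rho)=d(r).
\end{equation}

\begin{lemma}\label{lem:schur}
Let $R$ solve $\cE(1)$ with injective $r_0$. As long as $R^{[P]}$ exists, the Schur complement $S$ has the drift and quadratic variation of a solution of \eqref{eq:wishart} on $E$, with $\alpha=n+\nu$ and the random coefficients
\[
\tilde Q=J^*QJ,\qquad \tilde A=PAJ-\tfrac12c,\qquad\text{where }c=\tr(Q\Sigma)\geq0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chart}, $\hat R$ solves $\cE(P)$. We compress this equation to $E$. Put $v=\rho-\rho^2$. From $\hat RP=J\rho$ and $P\hat V=vJ^*$ we get
\begin{gather*}
P\hat UP=\rho\tilde Q\rho,\qquad P\hat VP=v,\qquad P\hat VQ\hat RP=v\tilde Q\rho,\qquad\tr(P\hat R)=\tr\rho,\\
\tr(Q\hat R)=\tr(\tilde Q\rho)+c,\qquad P(1-\hat RP)A\hat RP=(1-\rho)PAJ\rho .
\end{gather*}
Thus $\rho$ satisfies $\cE(1)$ on $E$ with coefficients $(\tilde A,\tilde Q)$. It remains to reverse the finite-dimensional calculation that led from \eqref{eq:wishart} to $\cE(1)$.
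\end{proof}

We put $\sigma_n=\inf\{t:\tr(P_n^\perp R_t)\geq\frac12\}$. By continuity of the paths, $\sigma_n\uparrow\infty$.

\begin{proposition}\label{prop:corank}
Let $R$ solve $\cE(1)$, and put $d_t=d(R_t)$ and $\zeta=\inf\{t:d_t\geq1\}$. Almost surely the following hold.
\begin{enumerate}
\item\label{it:noexit} If $\nu\geq1$ and $d_0=0$, then $\zeta=\infty$.
\item\label{it:invariant} If $r_0\in\cR_\nu$, then $R_t\in\cR_\nu$ for all $t$.
\item\label{it:absorb} If $\nu\leq-1$, then $d_t\geq1$ for all $t\geq\zeta$.
\item\label{it:ae} If $Q$ is injective at all times, then $d_t\in\{0,-\nu\}$ for almost all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $A=0$ and that $r_0$ is injective. Take $P=P_n$ with $n$ large and work on $[0,\sigma_n]$, using \eqref{eq:corank}. For $I\subset\{1,\dots,n\}$ with $|I|=k\geq1$, let $S_I$ and $\tilde Q_I$ be the principal submatrices. Put $m_I=\det S_I$ and $a_I=\tr(\adj(S_I)\tilde Q_I)\geq0$. By Lemma~\ref{lem:schur} and It\^o's formula,
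\begin{equation}\label{eq:minor}
m_I\text{ has drift }(\alpha-k+1)a_I-kc\,m_I\text{ and variance rate }4m_Ia_I .
\end{equation}

For $k=n$ we have $\alpha-k+1=\nu+1$. If $\nu\geq1$, the drift of $\log m_I$ is $(\nu-1)a_I/m_I-nc\geq-nc$. A continuous local martingale cannot tend to $-\infty$, so $m_I$ does not reach $0$. This is McKean's argument \cite{Bru,MPS}, and it proves \eqref{it:noexit}. If $\nu\leq-1$, then $m_I$ is a non-negative local supermartingale and is absorbed at $0$. This proves \eqref{it:absorb}.

In \eqref{it:invariant} only $\nu\in\{-2,-3,\dots\}$ needs attention. Then $\rank S_0\leq\alpha$. The principal minors of order $\alpha+1$ are non-negative local supermartingales starting at $0$. Hence they vanish, and $\rank S_t\leq\alpha$.

For \eqref{it:ae}, note that $\int1_{\{m_I>0\}}m_I^{-1}\,d\langle m_I\rangle$ is locally finite. By the occupation formula, the local time of $m_I$ at $0$ vanishes. As $m_I\geq0$, Tanaka's formula shows that the drift of $m_I$ vanishes for almost all $t$ with $m_I(t)=0$. Take a time at which this holds for all $I$ and at which $j=\rank S_t<n$. Choose a positive principal minor of order $j$ and add one index, to obtain $I$ with $m_I=0$ and $\adj(S_I)\neq0$. As $\tilde Q$ is positive definite, $a_I>0$. Now \eqref{eq:minor} gives $j=\alpha$, that is, $d_t=-\nu$.
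\end{proof}

\subsection{Identifying the Laplace transform}

\begin{theorem}\label{thm:laplace}
Let $A=0$, let $r_0\in\cR_\nu$ be injective, and let $R$ be any solution of $\cE(1)$ with $R_0=r_0$. Let $T>0$, $\Theta=\int_0^TQ(t)\,dt$ and $B\in S^+(H)$. Let $z_n$ be the Schur complement associated with $r_0$ and $P_n$, and put $f_n(z)=\exp(-\tr(P_nBP_n(1+z)^{-1}))$. Then
\[
\E\,\e^{-\tr(BR_T)}=\lim_{n\to\infty}K_{P_n\Theta P_n}f_n(z_n),
\]
where $K$ is the kernel \eqref{eq:K} on $P_nH$ with $\alpha=n+\nu$.
\end{theorem}

We draw the consequences first. For $r\in\cR_\nu$ and $\Theta\in S^+(H)$, let $\sP_\Theta(r,\cdot)$ be the law of $R_1$ when $A=0$, $Q\equiv\Theta$ and $R_0=r$.

\begin{corollary}\label{cor:unique}
\begin{enumerate}
\item For $r_0\in\cR_\nu$ the solution of $\cE(1)$ is unique in law and is a Markov process on $\cR_\nu$. If $A=0$, its transition kernel from time $s$ to time $t$ is $\sP_\Theta$ with $\Theta=\int_s^tQ(u)\,du$. In particular $\sP_\Theta\sP_{\Theta'}=\sP_{\Theta+\Theta'}$.
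\item Let $r_n\in\cR_{\nu_n}$, $\nu_n\to\nu$ and $r_n\to r_0$ in $\cR$. Let $A_n\to A$ strongly and $Q_n\to Q$ weakly, or let the coefficients be as in Proposition~\ref{prop:tight}. Then $r_0\in\cR_\nu$, and the solutions converge in law in $C([0,\infty),\cR)$. In particular, the transition operators preserve $C_b(\cR_\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Laplace transform determines the laws of all $P_kR_TP_k$, and hence that of $R_T$. So for $A=0$, Theorem~\ref{thm:laplace} and Corollary~\ref{cor:kernel} show that this law depends only on $\nu$, $r_0$ and $\Theta$. Thus $\sP_\Theta$ is well defined, and it is weakly continuous in $r$ by Proposition~\ref{prop:tight}.

Condition \eqref{eq:mp} amounts to countably many martingale conditions on a Polish path space. Hence a regular conditional law of $R_{s+\cdot}$ given the past almost surely solves the shifted problem from $R_s$, which lies in $\cR_\nu$ by Proposition~\ref{prop:corank}. This proves (1) for $A=0$, and Lemma~\ref{lem:removeA} gives the general case. Assertion (2) follows from (1), Proposition~\ref{prop:tight} and Lemma~\ref{lem:removeA}.
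\end{proof}

\subsection{Proof of Theorem~\ref{thm:laplace}}
Let $q$ bound $\|Q(t)\|$ on $[0,T]$. Let $\eps$ be the constant of Lemma~\ref{lem:moment} for the parameters $(1,qT,|\nu|)$, and put
\[
\vartheta_\ell=\inf\{t:\tr R_t^{[\ell]}\geq\eps/2\},\qquad \tau=T\wedge\sigma_n\wedge\vartheta_\ell .
\]
By continuity of the paths, $\vartheta_\ell\uparrow\infty$. Fix $\ell$ and a large $n$, and write $P=P_n$, $E=PH$ and $\Theta_t=\int_t^TPQ(s)P\,ds$. By Proposition~\ref{prop:corank}\eqref{it:invariant} and \eqref{eq:corank}, the kernel $K_{\Theta_t}(S_t,\cdot)$ is defined for $t\leq\tau$.

\emph{Step 1: a comparison identity.} For $\Delta\in S(E)$ let $\cL_\Delta$ be the generator of \eqref{eq:wishart} with $A=0$ and $Q=\Delta$, extended linearly in $\Delta$. Thus
\[
\cL_\Delta e_u(z)=\big(2\tr(zu\Delta u)-\alpha\tr(\Delta u)\big)e_u(z).
\]
Let $\cD f(z)=\tr(z\nabla f(z))$. For $\Xi,\Delta\in S^+(E)$ and $a\geq0$, formula \eqref{eq:K} gives
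\[
K_{\Xi+a\Delta}e_u=K_\Xi K_{a\Delta}e_u=K_{a\Delta}K_\Xi e_u,\qquad K_\Xi e_{au}(z)=K_{a\Xi}e_u(az).
\]
We differentiate at $a=0$ and at $a=1$, respectively. With $\partial_\Delta$ the derivative with respect to $\Xi$ in the direction $\Delta$, this yields
\[
\partial_\Delta K_\Xi e_u=K_\Xi\cL_\Delta e_u=\cL_\Delta K_\Xi e_u,\qquad \cD K_\Xi e_u=K_\Xi(\cD-\cL_\Xi)e_u .
\]
By linearity these relations hold for all $\Delta\in S(E)$. By Lemma~\ref{lem:schur}, $S$ has the instantaneous generator $\cL_{\tilde Q_t}-c_t\cD$. Put
\[
\Delta_t=\tilde Q_t-PQ(t)P+c_t\Theta_t,\qquad \tau_j=\tau\wedge\inf\{t:\|S_t\|+\|J_t\|\geq j\}.
\]
For $f=e_u$, It\^o's formula gives
\begin{equation}\label{eq:compare}
\E\,K_{\Theta_{\tau_j}}f(S_{\tau_j})-K_{\Theta_0}f(z_n)=\E\int_0^{\tau_j}K_{\Theta_t}\big(\cL_{\Delta_t}f-c_t\cD f\big)(S_t)\,dt .
\end{equation}

Each side is a finite sum of terms $\int\partial^\gamma f\,d\mu_\gamma$, where $|\gamma|\leq2$ and the $\mu_\gamma$ are finite signed measures on $S^+(E)$ that do not depend on $f$. Hence \eqref{eq:compare} extends analytically to complex $u$ with positive definite real part, then by continuity to $u\in iS(E)$, and then by Fourier inversion to $f\in C_c^\infty(S(E))$. The function $f_n$ is smooth with bounded derivatives on $\{z>-\frac12\}$. By a cut-off argument, \eqref{eq:compare} holds for $f=f_n$.

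\emph{Step 2: the error is small.} From now on $C$ may depend on $\ell,T,q,\nu$ and $\|B\|$, but not on $n$ or $j$. Let $r=(1+z)^{-1}$. Then
\[
\cL_\Delta f_n=f_n\cdot\big(2\tr(BVBU)-\tr(Bb_1(r))\big),\qquad \cD f_n=f_n\tr(BV),
\]
where $U$ and $b_1$ are formed with $A=0$ and $Q=\Delta$. For $\Delta\geq0$ we have $\|U\|_1\leq\tr(\Delta r)$ and $V\Delta r=(1-r)U$, so $|\cL_\Delta f_n|\leq C(1+\tr r)\tr(\Delta r)$. If only $-\Gamma\leq\Delta\leq\Gamma$, write $2\Delta=(\Gamma+\Delta)-(\Gamma-\Delta)$ to obtain
\begin{equation}\label{eq:Lf}
|\cL_\Delta f_n|\leq C(1+\tr r)\tr(\Gamma r),\qquad|\cD f_n|\leq C\tr r .
\end{equation}

Let $t<\tau$. By \eqref{eq:hat} and the min-max principle, the eigenvalues of $\rho_t$ are at most twice those of $R_t$. The map $x\mapsto x^{[\ell]}$ is increasing and concave on $[0,\infty)$. Hence $\tr\rho_t^{[\ell]}\leq2\tr R_t^{[\ell]}\leq\eps$, and $\tr\rho_t\leq\ell$. Under $K_{\Theta_t}(S_t,\cdot)$, the matrix $r$ is the value at time $1$ of a solution of $\cE(1)$ started at $\rho_t$, with $Q\equiv\Theta_t$. Lemma~\ref{lem:moment} applies to this solution. With \eqref{eq:Lf} and the Cauchy--Schwarz inequality, it bounds the modulus of the integrand in \eqref{eq:compare} by
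\begin{equation}\label{eq:integrand}
C\big(\tr(\Gamma\rho_t)+c_t\big)\qquad\text{whenever }-\Gamma\leq\Delta_t\leq\Gamma .
\end{equation}

Put $w=P^\perp J_t$ and $\delta_t=\tr(P^\perp R_t)$. From $\hat R=J\rho J^*+\Sigma$ and \eqref{eq:hat},
\[
\tr(w^*w\rho_t)+\tr\Sigma_t=\tr(P^\perp\hat R_t)\leq2\delta_t .
\]
In particular $c_t\leq2q\delta_t$. Since $\Delta_t=w^*QP+PQw+w^*Qw+c_t\Theta_t$, we may take
\[
\Gamma=q\big(\eta+(1+\eta^{-1})w^*w+Tc_t\big)
\]
with any $\eta>0$. Optimising over $\eta$, we see that \eqref{eq:integrand} is at most $C\sqrt{\delta_t}$.

\emph{Step 3: conclusion.} As $S$ and $J$ are continuous on $[0,\tau]$, we have $\tau_j=\tau$ for large $j$. Therefore
\[
\big|\E\,K_{\Theta_\tau}f_n(S_\tau)-K_{\Theta_0}f_n(z_n)\big|\leq C\,\E\int_0^T\big(1\wedge\tr(P_n^\perp R_t)\big)^{1/2}dt ,
\]
which tends to $0$ as $n\to\infty$. On $\{\tau=T\}$ we have $K_{\Theta_\tau}f_n(S_\tau)=\e^{-\tr(B\rho_T)}$. By \eqref{eq:hat} and \eqref{eq:tail}, $\rho_T\to R_T$ in trace norm. Since $0\leq f_n\leq1$ and $\sigma_n\uparrow\infty$,
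\[
\limsup_{n\to\infty}\big|\E\,\e^{-\tr(BR_T)}-K_{P_n\Theta P_n}f_n(z_n)\big|\leq\P(\vartheta_\ell<T).
\]
Letting $\ell\to\infty$ completes the proof.\qed

\section{Characterisation of Wishart processes of infinite rank}\label{sec:char}

We now show that nothing has been left out. Solutions exist only for $r_0\in\cR_\nu$, and matrix Wishart processes have no further norm resolvent limits. In the statements of this section the coefficients are constant.

\subsection{A characterisation of the admissible parameters}

\begin{lemma}\label{lem:hit}
Let $\nu<1$ and $Q\neq0$. Let $R$ solve $\cE(1)$, with $r_0$ injective and $d(r_0)=0$. Then $\zeta=\inf\{t:d(R_t)\geq1\}$ satisfies $\P(\zeta<\infty,\ d(R_\zeta)=1)>0$.
\end{lemma}

\begin{proof}
Choose a unit vector $h=\sqrt Qg$ and let $P=hh^*$. On $[0,\zeta)$ the process $X=R^{[0]}$ solves \eqref{eq:cov} with $G=-A$. Put
\[
s=\langle Xh,h\rangle^{-1},\qquad J=sXh,\qquad\Sigma=X-JJ^*/s .
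\]
The Sherman--Morrison formula gives
\[
R^{[aP]}=(1+aXP)^{-1}X=\Sigma+JJ^*/(s+a),\qquad a\geq0 .
\]
Taking $a=1$, we see that $s$, $J$ and $\Sigma$ are the quantities of Lemma~\ref{lem:schur}. So $s$ has drift $(\nu+1)\tilde Q+2\tilde As$ and variance rate $4s\tilde Q$. From $1=\langle J,h\rangle=\langle\sqrt QJ,g\rangle$ we get $\tilde Q\geq\|g\|^{-2}$.

For $\kappa,\delta>0$ put $a_t=\kappa\int_0^ts_u\,du$ and $Y=R^{[aP]}$, and let
\[
\tau=\zeta\wedge\delta\wedge\inf\{t<\zeta:\tr Y_t\geq2\tr X_0\ \text{ or }\ \langle Y_th,h\rangle\leq1/(2s_0)\}.
\]
On $[0,\tau)$ we have $s+a\leq2s_0$, $J=(s+a)Yh$ and $0\leq\Sigma\leq Y$. Hence $a$, $\tr Y$ and $\tilde A$ are bounded there by constants that do not depend on $\kappa$ or $\delta$.

By Girsanov's theorem there is an equivalent measure $\P^\kappa$ under which $W$ has the drift $\frac12\kappa s\,(\sqrt Xh)g^*$ on $[0,\tau)$. Indeed, the squared Hilbert--Schmidt norm of this drift is $\kappa^2s\|g\|^2/4$, which is bounded. Under $\P^\kappa$ the drift of $X$ gains $\kappa sXPX$. Consequently the drift of $s$ gains $-\kappa s$, and that of $Y$ gains $\kappa sYPY$. The last term cancels the additional drift $-\dot aYPY$ from Lemma~\ref{lem:chart}. So under $\P^\kappa$ the drifts and variance rates of $\tr Y$ and $\langle Yh,h\rangle$ are bounded on $[0,\tau)$, uniformly in $\kappa$ and $\delta$. We can therefore fix $\delta$ such that
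\[
\P^\kappa(\tau<\zeta\wedge\delta)\leq\tfrac12\qquad\text{for all }\kappa .
\]

Choose $\gamma\in(0,1)$ with $\eta:=(1-\nu-2\gamma)\|g\|^{-2}>0$. For large $\kappa$, the $\P^\kappa$-drift of $s^\gamma$ on $[0,\tau)$ is
\[
\gamma s^{\gamma-1}\big((\nu-1+2\gamma)\tilde Q+(2\tilde A-\kappa)s\big)\leq-\gamma s^{\gamma-1}(\eta+\kappa s/2)\leq-\gamma\eta^\gamma(\kappa/2)^{1-\gamma}.
\]
As $s^\gamma\geq0$, localisation and optional stopping give $\E^\kappa\tau\leq C\kappa^{\gamma-1}$. For large $\kappa$ we thus have $\P^\kappa(\tau=\delta)<\frac12$, and so $\{\tau=\zeta\}$ has positive probability.

On this event $\zeta\leq\delta$, and $\Sigma\leq Y$ is bounded on $[0,\zeta)$. Since $X-\Sigma$ has rank one, the second largest eigenvalue of $X$, if there is one, is bounded as well. As $R=X(1+X)^{-1}$, it follows that $d(R_\zeta)=1$.
\end{proof}

\begin{theorem}\label{thm:necessity}
Let $A\in L(H)$, and let $Q\in S^+(H)$ and $r_0\in\cR$ be injective. Then $\cE(1)$ has a solution with $R_0=r_0$ if and only if $r_0\in\cR_\nu$.
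\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:existence}. Let $\nu<-1$ and let $R$ be a solution. If $d(r_0)\geq1$, then $\zeta=0$. If $d(r_0)=0$, then Lemma~\ref{lem:hit} applies. In either case $\P(\zeta<\infty)>0$.

By Proposition~\ref{prop:corank}\eqref{it:absorb} and \eqref{it:ae}, $d(R_t)=-\nu$ for almost all $t>\zeta$. Hence $-\nu$ is an integer. By upper semicontinuity, $d(R_\zeta)\geq-\nu\geq2$ almost surely on $\{\zeta<\infty\}$. Lemma~\ref{lem:hit} now excludes $d(r_0)=0$. So $\zeta=0$ and $d(r_0)\geq-\nu$.
\end{proof}

\subsection{A characterisation of the limits of matrix Wishart processes}
The next theorem concerns arbitrary sequences of solutions. For a Wishart process on a finite-dimensional subspace $E_n\subset H$ one takes $\nu_n=\alpha_n-\dim E_n$ and extends the resolvent by zero. The condition $r_n\in\cR_{\nu_n}$ is then \eqref{eq:gindikin}.

\begin{theorem}\label{thm:limits}
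Let $R^n$ solve $\cE(1)$ with index $\nu_n$, coefficients $(A_n,Q_n)$ and initial value $r_n\in\cR_{\nu_n}$. Assume that $A_n\to A$ strongly, $Q_n\to Q$ weakly, $\|r_n-r_0\|\to0$, and $Qr_0\neq0$. Then the following are equivalent.
\begin{enumerate}
\item\label{it:conv} $R^n$ converges in law in $C([0,\infty),S_c(H))$.
\item\label{it:data} $\nu_n$ converges to some $\nu\in\R$, $r_0$ is of trace class, and $\|r_n-r_0\|_1\to0$.
\end{enumerate}
In this case $R^n$ converges in law in $C([0,\infty),\cR)$ to the solution with data $(\nu,A,Q,r_0)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:unique}, \eqref{it:data} implies \eqref{it:conv} and the last assertion.

Assume \eqref{it:conv}. By Lemma~\ref{lem:removeA} we may replace $(A_n,Q_n)$ by $(0,\e^{-tA_n^*}Q_n\e^{-tA_n})$. These coefficients are uniformly bounded and norm equicontinuous on $[0,1]$. Choose a unit vector $h$ with $2u:=\langle Qr_0h,r_0h\rangle>0$. By tightness there is $\delta\in(0,1]$ such that, for all large $n$,
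\[
\P\big(\langle U_t^nh,h\rangle>u\text{ for all }t\leq\delta\big)\geq0.9 .
\]
Again by tightness, for each $\eta\in(0,1)$ there is $k(\eta)$ such that $B_\eta=P_{k(\eta)}^\perp$ satisfies
\[
\P\big(\|B_\eta R_t^n\|<\eta\text{ for all }t\leq\delta\big)\geq0.9\qquad\text{for all }n .
\]
We drop the superscript $n$. Let $\tau_\eta$ be the minimum of $\delta$ and the first time at which $\langle Uh,h\rangle\leq u$ or $\|B_\eta R\|\geq\eta$. For a stopping time $\tau\leq\tau_\eta$ put $I(\tau)=\E\int_0^\tau\tr R_t\,dt$. This is finite by Lemma~\ref{lem:moment}. The constants below do not depend on $n$, $\eta$ or $\tau$.

The drift of $\langle Rh,h\rangle\in[0,1]$ differs from $-\nu_n\langle Uh,h\rangle$ by at most $C(1+\tr R)$. Hence
\begin{equation}\label{eq:nubound}
|\nu_n|\,\E\tau\leq C(1+I(\tau)).
\end{equation}
By \eqref{eq:ito}, the drift of $\|B_\eta Rh\|^2$ is
\[
2\langle B_\eta Rh,b_1(R)h\rangle+\tr(B_\eta V)\langle Uh,h\rangle+\tr(B_\eta U)\langle Vh,h\rangle+2\langle B_\eta Uh,Vh\rangle .
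\]
Before $\tau$, the first and last terms are bounded in modulus by $C\eta(1+|\nu_n|+\tr R)$, see \eqref{eq:order}. The third term is non-negative, and the second is at least $u(\tr(B_\eta R)-\eta\tr R)$. Since $\|B_\eta R_\tau h\|^2\leq\eta^2$, taking expectations and using \eqref{eq:nubound} gives
\begin{equation}\label{eq:tailbound}
\E\int_0^\tau\tr(B_\eta R_t)\,dt\leq C_1\eta\,(1+I(\tau)).
\end{equation}

Fix $\eta_0$ with $C_1\eta_0\leq\frac12$. As $\tr R\leq k(\eta_0)+\tr(B_{\eta_0}R)$, we obtain $I(\tau_{\eta_0})\leq2k(\eta_0)+1$. Since $\E\tau_{\eta_0}\geq0.8\,\delta$, \eqref{eq:nubound} shows that $(\nu_n)$ is bounded.

In Lemma~\ref{lem:exp} with $\lambda=1$ and $B=B_\eta$ we now have $\E\int_0^{\tau_{\eta_0}}|\beta|\,dt\leq C$ and $\langle N\rangle_\delta\leq C$. So there is $c>0$, independent of $n$ and $\eta$, such that with probability at least $0.9$,
\[
\tr(B_\eta R_t)\geq c\tr(B_\eta r_n)\qquad\text{for all }t\leq\tau_{\eta_0}.
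\]
The stopping time $\tau=\tau_\eta\wedge\tau_{\eta_0}$ equals $\delta$ with probability at least $0.7$. Thus \eqref{eq:tailbound} gives $\tr(B_\eta r_n)\leq C\eta$ for all $\eta$ and all large $n$. In particular $\tr r_n$ is bounded, and by \eqref{eq:tail} the sequence $(r_n)$ is relatively compact in $S_1(H)$. It therefore converges to $r_0$ in trace norm.

Finally, if $\nu$ and $\nu'$ are limit points of $(\nu_n)$, the limit process solves $\cE(1)$ with both indices, by Proposition~\ref{prop:tight}. Comparing drifts near $t=0$ gives $(\nu-\nu')r_0Qr_0=0$. Hence $\nu=\nu'$.
\end{proof}

\begin{remark}
Convergence in $\cR$ implies that the ordered eigenvalues of the resolvents converge in $\ell^1$, and that the spectral projections of isolated groups of eigenvalues converge. If $A=0$, the hard edge rescaling $nZ_{t/n}$ leaves \eqref{eq:wishart} unchanged. So Theorem~\ref{thm:limits} describes the hard edge limit of real Wishart processes, eigenvectors included, for every limiting initial spectrum $(z_k)$ with $\sum_k(1+z_k)^{-1}<\infty$. It also shows that this summability cannot be dispensed with.
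\end{remark}

\section{Covariance processes of infinite rank}\label{sec:cov}

In this section $G$ generates a $C_0$-semigroup on $H$, $Q\in S^+(H)$ and $x_0\in S_1^+(H)$. A solution of \eqref{eq:cov} is a probabilistically weak solution with continuous paths in $S_1^+(H)$, where the equation is understood for $\langle X_tg,h\rangle$ with $g,h\in D(G^*)$. We put
\[
Q(t)=\e^{tG^*}Q\e^{tG},\qquad\Theta(t)=\int_0^tQ(s)\,ds .
\]

\subsection{Well-posedness}

\begin{theorem}\label{thm:cov}
Let $\nu\geq1$. Then \eqref{eq:cov} has a solution on $[0,\infty)$ with $X_0=x_0$. It is unique in law, and its law on $C([0,\infty),S_1^+(H))$ depends continuously on $x_0$. Almost surely $\ker X_t=\ker(x_0\e^{tG^*})$ for all $t$.

If $\nu<1$, $G$ is bounded, $Q\neq0$ and $x_0$ is injective, there is no solution on $[0,\infty)$.
\end{theorem}

In particular, $X_t$ is injective if $x_0$ is injective and $\e^{tG}$ has dense range. This covers the heat semigroup and the left shift on $L^2(0,\infty)$. If $Q$ is injective too, the variance rate $4\|\sqrt XBX\sqrt Q\|_2^2$ of the noise is strictly positive in every direction $B\neq0$.

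\begin{proof}
\emph{Existence.} Let $R$ solve $\cE(1)$ with coefficients $(0,Q(t))$ and $r_0=x_0(1+x_0)^{-1}$. By Proposition~\ref{prop:corank}\eqref{it:noexit} and Lemma~\ref{lem:chart}, $\tilde X=R^{[0]}$ solves $\cE(0)$ for all times. Put
\begin{equation}\label{eq:conj}
X_t=\e^{tG}\tilde X_t\e^{tG^*}.
\end{equation}
Then $\tr(Q(t)\tilde X_t)=\tr(QX_t)$ and $\e^{tG}\tilde X_tQ(t)\tilde X_t\e^{tG^*}=X_tQX_t$. The product rule for $\langle\tilde X_t\e^{tG^*}g,\e^{tG^*}h\rangle$ and the representation theorem show that $X$ solves \eqref{eq:cov}. Corollaries~\ref{cor:unique} and~\ref{cor:kernel} give the continuous dependence and the kernel.

\emph{Uniqueness.} Let $(X,W)$ be any solution. We write $X=FF^*$, where $F$ solves an equation with locally Lipschitz coefficients. Put $\mu=1-\nu/2$ and consider the linear equation in $L_2(H)$
\[
dF=(GF+\mu XQF)\,dt+\sqrt X\,dW\sqrt Q\,F,\qquad F_0=\sqrt{x_0}.
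\]
Its diffusion coefficient has Hilbert--Schmidt norm $(\tr X)^{1/2}\|\sqrt QF\|_2$. After stopping $\tr X$ the coefficients are uniformly Lipschitz, so there is a unique continuous mild solution \cite[Chapter~7]{DPZ}. Put $\theta=\tr(QFF^*)$. It\^o's formula for $\langle F^*g,F^*h\rangle$ shows that $Y=FF^*$ is an analytically weak solution of
\begin{align*}
dY&=\big(GY+YG^*+\mu(XQY+YQX)+\theta X\big)\,dt\\
&\quad+\sqrt X\,dW\sqrt Q\,Y+Y\sqrt Q\,dW^*\sqrt X,\qquad Y_0=x_0 .
\end{align*}
Regard $X$ and $\theta$ as given. This linear equation has at most one continuous solution in $L_2(H)$. Indeed, the operators $gh^*$ with $g,h\in D(G^*)$ span a core for the generator of $y\mapsto\e^{tG^*}y\e^{tG}$, so weak solutions are mild, and Gronwall's lemma applies after stopping.

If $\dot a=\theta-a\tr(QX)$ and $a_0=1$, then $aX$ is also a solution. Hence $FF^*=aX$. But then $\theta=a\tr(QX)$, so $a\equiv1$ and $X=FF^*$.

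Let $F^*=O\sqrt X$ be the polar decomposition, and let $W'$ be an independent copy of $W$. By L\'evy's theorem, $d\hat W=O\,dW+(1-OO^*)\,dW'$ defines a cylindrical Brownian motion. It satisfies $F\,d\hat W=\sqrt X\,dW$, and so
\[
dF=(GF+\mu FF^*QF)\,dt+F\,d\hat W\sqrt Q\,F .
\]
The nonlinear coefficients are Lipschitz on bounded subsets of $L_2(H)$. Hence the law of $F$ is uniquely determined, and so is that of $X$.

\emph{Sharpness.} In the situation of the last assertion, let $X$ be a global solution. By Lemma~\ref{lem:chart}, $X(1+X)^{-1}$ solves $\cE(1)$ with $A=-G$ and $\zeta=\infty$. This contradicts Lemma~\ref{lem:hit}.
\end{proof}

\subsection{The transition law}
Let $\nu\geq1$, $x\in S_1^+(H)$ and $v\in H$. We define a random operator $x'$, the \emph{update of $x$ along $v$}. If $xv=0$, then $x'=x$. Otherwise put $s=\langle xv,v\rangle^{-1}$, $J=sxv$, $\Sigma=x-JJ^*/s$, and
\[
x'=\Sigma+\frac{(J+\xi)(J+\xi)^*}{\chi}.
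\]
Here $\xi$ is a centred Gaussian vector with covariance $\Sigma$, and $\chi$ is an independent non-central $\chi^2$ variable with $\nu+1$ degrees of freedom and non-centrality $s$.

\begin{theorem}\label{thm:sampling}
Let $\nu\geq1$ and $t>0$. Write $\Theta(t)=\sum_{k\geq1}v_kv_k^*$ as a strongly convergent sum, and let $x_k$ be the update of $x_{k-1}$ along $v_k$, with fresh randomness at each step. Then $\e^{tG}x_k\e^{tG^*}$ converges in law in $S_1(H)$ to $X_t$. If the sum has only $k$ terms, the two have the same law.
\end{theorem}

\begin{proof}
Fix $x$ and $v$ with $xv\neq0$. Let $(J_u)$ be a Brownian motion with covariance $\Sigma$ started at $J$. Let $(s_u)$ be an independent squared Bessel process of dimension $\nu+1\geq2$ started at $s$. Put $Y_u=\Sigma+J_uJ_u^*/s_u$, so that $Y_1$ has the law of $x'$.

As $\Sigma v=0$, we have $\langle J_u,v\rangle=1$ and $Y_uv=J_u/s_u$. The drift of $Y$ is
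\[
\Sigma/s_u+(3-\nu)J_uJ_u^*/s_u^2=\langle Y_uv,v\rangle Y_u+(2-\nu)Y_uvv^*Y_u .
\]
The variance rate of $\tr(BY)$ is
\[
4\langle\Sigma BJ_u,BJ_u\rangle/s_u^2+4\langle BJ_u,J_u\rangle^2/s_u^3=4\tr(BY_uBY_uvv^*Y_u).
\]
So $Y$ solves $\cE(0)$ with coefficients $(0,vv^*)$. If $xv=0$, the constant process $x$ does. Hence, in the coordinate $r=x(1+x)^{-1}$, the update has the kernel $\sP_{vv^*}$.

By Corollary~\ref{cor:unique}, the first $k$ updates have the kernel $\sP_{v_1v_1^*+\dots+v_kv_k^*}$, which converges weakly to $\sP_{\Theta(t)}$. The map $r\mapsto r^{[0]}$ is continuous on the open set $\{d=0\}$, which carries these laws. The claim follows from \eqref{eq:conj}.
\end{proof}

\begin{remark}\label{rem:domain}
Let $\dim H=\infty$ and $\nu\geq1$, let $G$ be bounded, and let $x_0$ and $Q$ be injective. For $t>0$, a fixed vector $h\neq0$ almost surely lies outside the form domain $\ran\sqrt{X_t}$ of $Z_t=X_t^{-1}$.

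To see this, put $h'=\e^{-tG}h$. As $\Theta(t)$ is injective, there is $v$ with $vv^*\leq\Theta(t)$ and $\langle h',v\rangle\neq0$. Since $\sP_{\Theta(t)}=\sP_{\Theta(t)-vv^*}\sP_{vv^*}$, the operator $\tilde X_t$ is distributed as an update $x'$ of an injective operator along $v$. Now $h'\in\ran\sqrt{x'}$ if and only if $h'-\langle h',v\rangle(J+\xi)\in\ran\sqrt\Sigma$. This has probability zero, because an infinite-dimensional Gaussian measure gives no mass to a translate of its Cameron--Martin space.
\end{remark}

The affine formula \eqref{eq:K} degenerates as $\alpha\to\infty$, but a Gaussian mixture of it has a limit.

\begin{theorem}\label{thm:transform}
Let $\nu\geq1$, let $m\geq1$ be an integer, and put $p=(\nu+m-1)/2$. Let $\eta\in L(\R^m,H)$ have independent centred Gaussian columns with covariance $x_0$, and put $\Omega=1-\eta^*\Theta(t)\eta\in S(\R^m)$. Then for all $h\in L(\R^m,H)$,
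\begin{align*}
&\E\exp\Big(-\tfrac12\tr(h^*X_th)-mp\int_0^t\tr(QX_s)\,ds\Big)\\
&\qquad=\E\Big[1_{\{\Omega>0\}}\det(\Omega)^p\exp\big(i\tr(h^*\e^{tG}\eta\,\Omega^{-1/2})\big)\Big].
\end{align*}
\end{theorem}

\begin{proof}
Both integrands are bounded and continuous, in $X$ and in $\eta$ respectively, so both sides are continuous in $x_0$. By \eqref{eq:conj} and Corollary~\ref{cor:kernel} we may therefore assume that $\dim H=n<\infty$, that $x_0$ is invertible, and that $Z=X^{-1}$ solves \eqref{eq:wishart} with coefficients $(0,Q(s))$. We write $\Theta=\Theta(t)$.

We use the change of index from \cite{DDMY}. Let $\P'$ be the law of $Z$ for the index $\nu+2m$. Under $\P'$, by \eqref{eq:minor}, $\log\det Z$ has drift $(\nu+2m-1)\tr(Q(s)X_s)$ and variance rate $4\tr(Q(s)X_s)$. Its covariation with $Z$ is $4Q(s)\,ds$. Thus
\[
\Big(\frac{\det Z_t}{\det z_0}\Big)^{-m/2}\exp\Big(mp\int_0^t\tr(Q(s)X_s)\,ds\Big)
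\]
is a local martingale whose Girsanov transform lowers the index to $\nu$. It is the density of the law of index $\nu$ up to time $t$, since neither process leaves the open cone, where the coefficients are locally Lipschitz.

Now write $\e^{-\tr(h^*X_th)/2}$ as a Gaussian integral over $\xi\in L(\R^m,H)$. The left-hand side of the assertion becomes
\[
\frac{(\det z_0)^{m/2}}{(2\pi)^{nm/2}}\int\e^{i\tr(h^*\xi)}\,\E'\e^{-\tr(\xi^*Z_t\xi)/2}\,d\xi .
\]
Substitute $\eta=\xi(1+\xi^*\Theta\xi)^{-1/2}$. This is a bijection onto $\{\Omega>0\}$, with $\Omega=(1+\xi^*\Theta\xi)^{-1}$ and $\xi=\eta\,\Omega^{-1/2}$. By Corollary~\ref{cor:unique} and \eqref{eq:K},
\[
\E'\e^{-\tr(\xi^*Z_t\xi)/2}=\det(\Omega)^{(n+\nu+2m)/2}\,\e^{-\tr(\eta^*z_0\eta)/2}.
\]
The Jacobian is $d\xi=\det(\Omega)^{-(n+m+1)/2}d\eta$. For $\Theta=1$ this follows from the singular value decomposition, since each singular value $y$ of $\eta$ is mapped to $y(1-y^2)^{-1/2}$. The general case follows by a linear substitution and continuity. The two exponents of $\det\Omega$ add up to $p$, which proves the formula.
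\end{proof}

\end{document}
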